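\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nf}{\mathcal{N}}

\begin{document}

\title{Almost globally convergent saddle dynamics for finding saddle points and complete solution landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

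\begin{abstract}
We construct a saddle dynamics that converges from almost every initial value. It is an explicit autonomous equation that uses the gradient and the Hessian at the current point. Under a standard condition near a large sphere, whenever the known stationary points do not account for the topological degree, almost every trajectory finds a new one, whose Morse index has the missing parity. In the plane this gives almost global convergence to an index-1 saddle as soon as two minima are known, and we prove that no autonomous local dynamics can achieve this with one known minimum. The forward Euler scheme with a fixed small step converges almost globally as well. In every dimension, the same vector field, run forward and backward, connects all stationary points of a Morse function. Neither the Morse--Smale condition nor a gradient structure is needed. The resulting random search is reversible with respect to the uniform distribution. With probability one it finds every saddle point of every index and visits all of them equally often, and it gives an unbiased estimate of the number still missing.
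\end{abstract}

\section{Introduction}
The stable states and transition states of a complex system are stationary points of its energy $E:\R^n\to\R$. These points and the connections between them form the solution landscape \cite{YWCZZ}. The Morse index of a stationary point is the number of negative eigenvalues of the Hessian $H=\nabla^2E$, and a nondegenerate stationary point of index $k$ is called a $k$-saddle. For a Morse function with compact sublevel sets, the gradient flow converges to a minimum from almost every initial value. A comparable dynamics for saddle points has been lacking.

Path-finding methods, such as the string method \cite{string}, evolve a whole curve. Walker-type methods move a single point. They include the dimer method \cite{dimer}, the gentlest ascent dynamics (GAD) \cite{gad} and the high-index saddle dynamics (HiSD) \cite{hisd}, whose idealized form is
\begin{equation}\label{hisd}
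\dot x=-\Big(I-2\sum_{i=1}^kv_iv_i^T\Big)\nabla E(x),
\end{equation}
where $v_1,\dots,v_k$ are the lowest eigenvectors of $H(x)$. The convergence theory of these methods is local, also in the most recent work \cite{DuShi,TR,SZZZ}. Levitt and Ortner \cite{LO} showed that the dimer method and GAD can be trapped in quasi-periodic motion, and suggested that a globally convergent walker-type method would require a major new idea.

Su, Wang, Zhang, Zhao and Zheng \cite{iHiSD} introduced the improved HiSD (iHiSD), which crosses over from the gradient flow to HiSD. For Morse--Smale energies they proved that \emph{some} iHiSD trajectory joins any two stationary points that are joined by the gradient flow, and that chains of such trajectories connect the landscape. These existence results do not say what happens to a given search. Two questions remain. Is there a walker-type dynamics that converges to a saddle point from almost every initial value? Is there a search that provably finds the whole landscape and indicates how much is still missing?

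We address both questions with one vector field, which we call the \emph{flux saddle dynamics} (FSD). It is posed in a ball of radius $R$. Apart from a cut-off near the boundary, its basic form is
\begin{equation}\label{intro}
\dot x=-(-1)^k\adj(H(x))\,\nabla E(x)+\Big(\frac{|\nabla E(x)|}{R}\Big)^n x,
\end{equation}
where $\adj(H)$ is the adjugate matrix, equal to $\det(H)H^{-1}$ when $H$ is invertible.

The main idea is to control volume instead of looking for a merit function. After division by $|\nabla E|^n$, the first term of \eqref{intro} is divergence free for every $E$. It has a point sink or a point source at each nondegenerate stationary point, and all of these have the same strength. The second term has constant positive divergence. Volume therefore grows exponentially inside a bounded region, and it can disappear only at the sinks. This forces almost every trajectory to converge. The equal strength of the sinks and sources then forces the landscape to be connected and the search to be uniform.

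More precisely, we prove that FSD approaches the stationary set from almost every initial value, with a bound that does not depend on $E$ and with no nondegeneracy assumption (Theorem \ref{global}). Known stationary points can be deflated. Given two minima of a confining Morse function, the limit is a saddle of odd index, hence a $1$-saddle in the plane (Corollary \ref{saddles}). One minimum is not enough for any planar dynamics of this kind (Proposition \ref{nogo}). Almost global convergence survives discretization (Theorem \ref{discrete}). Finally, forward and backward searches define an irreducible symmetric Markov chain on the stationary points (Theorem \ref{complete}). This gives a complete construction of the landscape in every dimension, including the landscapes of non-gradient systems considered in \cite{ghisd}.

Several ingredients are classical. The first term of \eqref{intro} is the global Newton flow of Branin \cite{Branin} and Smale \cite{Smale}. Under a boundary condition it converges from almost every \emph{boundary} point, but it can cycle on an open set of interior points \cite{Keenan}. Probability-one homotopies \cite{CMY} and Kamiya's process \cite{Kamiya} reach a zero from almost every starting point. Their equations depend on that point, so they are not dynamical systems on the state space. The passage from positive divergence to almost global convergence is Rantzer's dual Lyapunov principle \cite{Rantzer}. Deflation is treated in \cite{AG,FBF}, and Newton curves have been used to connect and to sample stationary points \cite{Diener,MCHW}. For finite games, convergent dynamics built from the full description of the game are studied in \cite{BPP,Wang}. What is new here, to our knowledge, is a single local formula that has a Rantzer density for every energy, together with the connectivity and uniformity that follow from it.

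The results have two limitations. For $n\ge3$, one trajectory controls the parity of the index, and a prescribed index is reached by a sequence of searches. We also do not claim a cost that is polynomial in $n$.

Section 2 collects the tools. Section 3 defines FSD and proves its convergence, and Section 4 treats its discretization. Section 5 constructs the solution landscape. Section 6 works out two examples, and Section 7 concludes.

\section{Preliminaries}
Throughout, $n\ge2$. The symbol $|\cdot|$ denotes the Euclidean norm, Lebesgue measure or cardinality. We write $du$ for the surface measure on $S^{n-1}$ and $\omega$ for its total mass.

\paragraph{Index of a zero.}
A zero $p$ of a $C^1$ map $g:\R^n\to\R^n$ is nondegenerate if $\det Dg(p)\ne0$. It is then isolated, and we set $\ind(p)=\sign\det Dg(p)$. Let $J$ be a symmetric orthogonal matrix with $k$ eigenvalues equal to $-1$. An $l$-saddle of $E$ is a zero of $J\nabla E$ with $\ind(p)=(-1)^{k+l}$.

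\paragraph{Newton flux.}
For a $C^2$ map $g$, define on $\{g\ne0\}$
\[
\Nf[g]=\frac{\adj(Dg)\,g}{|g|^n}.
\]
This is the field in Kronecker's integral for the degree. The Piola identity $\sum_i\partial_i(\adj Dg)_{ij}=0$ \cite[\S8.1]{Evans} gives
$\Div\big(\adj(Dg)\,w(g)\big)=\det(Dg)\,(\Div w)(g)$ for every $C^1$ field $w$. Taking $w(y)=y/|y|^n$, we obtain the first of the identities
\begin{equation}\label{piola}
\Div\Nf[g]=0,\qquad Dg\,\Nf[g]=\det(Dg)\,\frac{g}{|g|^n}.
\end{equation}
The second is immediate, and shows that $\Nf[g]$ is tangent to the Newton curves $\{g/|g|=u\}$. For $g$ defined on a ball $B$, put
\[
\Lambda=\frac1\omega\int_{B\cap\{g\ne0\}}|\Nf[g]|\,dx .
\]
By the coarea formula, $\Lambda$ is the total length of a Newton curve, averaged over $u\in S^{n-1}$. It is finite if $g\in C^2(\overline B)$ has only nondegenerate zeros.

\paragraph{Flows \cite{CL}.}
If a $C^1$ vector field has constant divergence $a$, its time-$\tau$ map is injective and has Jacobian $e^{a\tau}$ wherever it is defined (Liouville's formula). For a locally Lipschitz field in the plane, the successive intersections of a trajectory with a transversal segment are monotone along that segment. Hence no planar trajectory is dense in a nonempty open set.

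\paragraph{Symmetric Markov chains \cite[Chapters 9--11]{LP}.}
Let $P$ be an irreducible symmetric stochastic matrix on $N$ states. Almost surely the chain visits each state with limiting frequency $1/N$. The expected time to go from $p$ to $q$ and back is $N$ times the effective resistance between $p$ and $q$ in the network with conductances $P$. The expected time to visit all states is at most $1+\ln N$ times the largest expected hitting time (Matthews' bound).

\section{Analysis of FSD}
Fix radii $0<R_0<R_1<R$ and let $B=\{|x|<R\}$. Fix a smooth $\chi:\R^n\to[0,1]$ with $\chi=0$ for $|x|\le R_0$ and $\chi=1$ for $|x|\ge R_1$. We call $g\in C^2(\overline B;\R^n)$ \emph{admissible} if $g(x)=x$ for $R_1\le|x|\le R$, and we write $Z$ for its zero set. To solve $f=0$ for a given $f\in C^2(\overline B;\R^n)$, we take
\begin{equation}\label{cutoff}
g=(1-\chi)f+\chi x
\end{equation}
and use the following condition.

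\medskip
\noindent\textit{Assumption A}: $f(x)\ne-\lambda x$ whenever $\lambda\ge0$ and $R_0\le|x|\le R$.
\medskip

\noindent It holds if $\langle f(x),x\rangle>0$ in this shell. Under Assumption A, the maps $f$ and $g$ have the same zeros, and these lie in $\{|x|<R_0\}$, where $g=f$. For an energy $E\in C^3$ we take $f=J\nabla E$. The choice $J=I$ suits confining energies. A reflection $J$ suits energies that eventually decrease in $k$ directions and increase in the others.

\subsection{Analysis of the flux field}
Let $g$ be admissible. Let $K\subset\{|x|<R_0\}$ be a finite, possibly empty, set of nondegenerate zeros that are already known. We assume that they do not account for the degree of $g$, which is $1$, and we put
\[
s=1-\sum_{p\in K}\ind(p)\ne0,\qquad \sigma=\sign s,\qquad \delta=\frac{|s|}{|K|+1},\qquad a=\frac{n\delta}{R^n}.
\]
For $p\in K$, let $A_p=Dg(p)$, $M_p=(A_p^TA_p)^{1/2}$ and
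\[
g_p(x)=(1-\chi(x))M_p(x-p)+\chi(x)\,x .
\]
Since $\chi(x)>0$ implies $|x|>|p|$, we have $\langle g_p(x),x-p\rangle>0$ for $x\ne p$. Thus $p$ is the only zero of $g_p$. On $\overline B\setminus Z$ define the \emph{flux field}
\begin{equation}\label{F}
F=-\sigma\,\Nf[g]+\sum_{p\in K}\big(\sigma\ind(p)+\delta\big)\,\Nf[g_p]+\frac{\delta}{R^n}\,x .
\end{equation}
FSD is the equation
\begin{equation}\label{FSD}
\dot x=V(x),\qquad V=|g|^nF\ \text{ on }\overline B\setminus Z,\qquad V=0\ \text{ on }Z .
\end{equation}
The value $V(x)$ depends only on $x$, $g(x)$, $Dg(x)$ and the fixed data at $K$. If $K=\emptyset$, then $s=\sigma=\delta=1$. If moreover $f=J\nabla E$, then \eqref{FSD} reduces to \eqref{intro} for $|x|\le R_0$, because $\adj(JH)J=(-1)^k\adj(H)$.

\begin{lemma}\label{field}
The fields $F$ and $V$ have the following properties.
\begin{itemize}
\item[(a)] $\Div F=a$ on $\overline B\setminus Z$.
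\item[(b)] $V(x)=-\delta\,(1-|x|^n/R^n)\,x$ for $R_1\le|x|\le R$.
\item[(c)] $V\in C^1(\overline B)$, and $DV(p)=c_pI$ at every $p\in Z$, where
\[
c_p=-\sigma\det Dg(p)\quad(p\notin K),\qquad c_p=\delta\,|\det Dg(p)|\quad(p\in K).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{piola}. For $|x|\ge R_1$, all the Newton fluxes in \eqref{F} equal $x/|x|^n$. Their coefficients sum to $-\sigma s+\delta|K|=-\delta$, which gives (b).

For (c), write
\[
V=-\sigma\adj(Dg)\,g+\frac{\delta}{R^n}|g|^nx+\sum_{p\in K}\big(\sigma\ind(p)+\delta\big)|g|^n\Nf[g_p].
\]
The first term is $C^1$, with derivative $-\sigma\det Dg(q)\,I$ at each $q\in Z$. Since $n\ge2$, the function $|g|^n$ is $C^1$ and vanishes on $Z$ together with its gradient. So it only remains to examine $|g|^n\Nf[g_p]$ near $p\in K$. With $y=x-p$, this term equals
\[
\theta(x)\,|\det A_p|\,y,\qquad \theta(x)=\big(|g(x)|/|A_py|\big)^n .
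\]
The difference $|g|^2-|A_py|^2$ is $O(|y|^3)$ and its gradient is $O(|y|^2)$. Hence $\theta=1+O(|y|)$ and $\nabla\theta=O(1)$, so $\theta y$ extends to a $C^1$ map with derivative $I$ at $p$. Therefore
\[
c_p=-\sigma\det A_p+\big(\sigma\ind(p)+\delta\big)|\det A_p|=\delta\,|\det A_p| .\qedhere
\]
\end{proof}

By (b), the sphere $\partial B$ consists of equilibria, so trajectories in $B$ exist for all time. By (c), the known zeros repel. An unknown nondegenerate zero attracts if its index is $\sigma$, and repels otherwise.

\subsection{Almost global convergence}
Define the set of targets
\[
Z^*=\{q\in Z\setminus K:\ \sigma\det Dg(q)\ge0\}.
\]

\begin{theorem}[almost global convergence]\label{global}
Let $g$ be admissible and $s\ne0$. Let $x(t)$ solve \eqref{FSD} with $x(0)=x_0$.
\begin{itemize}
\item[(a)] If $x_0$ is uniformly distributed in $B$, then for all $\tau\ge0$
\begin{equation}\label{tail}
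\Pr\Big(\int_0^\infty|g(x(t))|^n\,dt>\tau\Big)\le e^{-a\tau}.
\end{equation}
\item[(b)] The set $Z^*$ is nonempty, and $\dist(x(t),Z^*)\to0$ for almost every $x_0\in B$.
\item[(c)] If all zeros are nondegenerate, then for all $x_0$ in an open subset of $B$ of full measure, $x(t)$ converges exponentially to a zero $q\notin K$ with $\ind(q)=\sigma$.
\item[(d)] If $K=\emptyset$ and $x_0$ is uniformly distributed in $B$, the mean arc length of the trajectory is at most $\Lambda+R/(n+1)$.
\end{itemize}
\end{theorem}

\begin{remark}
Estimate \eqref{tail} plays the role that the descent inequality $\int_0^\infty|\nabla E|^2dt\le E(x_0)-\inf E$ plays for the gradient flow. It involves no bound on $g$ or its derivatives, and it is an equality for $g(x)=x$, $K=\emptyset$. The exceptional null set cannot be removed. When there are two attracting zeros, the connected set $B$ is not a union of disjoint open basins.
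\end{remark}

\begin{proof}
Let $\Omega=B\setminus Z$. Since $Z\cup\partial B$ consists of equilibria of a $C^1$ field, a trajectory that starts in $\Omega$ stays in $\Omega$. Introduce the \emph{flux time} $\tau=\int_0^t|g(x(t'))|^ndt'$, and let $T(x_0)\in[0,\infty]$ be its limit as $t\to\infty$. For $x_0\in\Omega$, the trajectory solves $dx/d\tau=F(x)$ on $[0,T(x_0))$. Thus the flow $\psi_\tau$ of $F$ is defined on $\Omega_\tau=\{x_0\in\Omega:T(x_0)>\tau\}$ and maps it into $B$. By Lemma \ref{field}(a) and Liouville's formula,
\[
e^{a\tau}|\Omega_\tau|=|\psi_\tau(\Omega_\tau)|\le|B|.
\]
Since $T=0$ on $Z$, this proves (a).

In particular, $T(x_0)<\infty$ for almost every $x_0$. For such an $x_0$, the function $t\mapsto|g(x(t))|^n$ is integrable and Lipschitz, so it tends to zero. The limit set of the trajectory is therefore a nonempty connected subset of $Z$. Suppose that it contains a point $p\in Z\setminus Z^*$. Then $p$ is nondegenerate and $c_p>0$. As $p$ is isolated in $Z$, we have $x(t)\to p$. But $|x-p|$ increases along nonconstant trajectories near $p$, so $x_0=p$. There are only countably many such points, and (b) follows.

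If all zeros are nondegenerate, then $Z^*$ is finite and $c_q<0$ on $Z^*$. Each $q\in Z^*$ is exponentially stable and has an open basin, so (b) implies (c).

Finally, let $K=\emptyset$, so that $a|B|=\omega$. The integral over $x_0\in B$ of the arc length equals
\[
\int_0^\infty\!\!\int_{\Omega_\tau}|F\circ\psi_\tau|\,dx\,d\tau
=\int_0^\infty e^{-a\tau}\!\int_{\psi_\tau(\Omega_\tau)}|F|\,dx\,d\tau
\le\frac1a\int_\Omega|F|\,dx .
\]
Moreover,
\begin{equation}\label{length}
\frac1\omega\int_\Omega|F|\,dx\le\Lambda+\frac1{\omega R^n}\int_B|x|\,dx=\Lambda+\frac R{n+1}.
\end{equation}
Dividing the previous estimate by $|B|$ proves (d).
\end{proof}

\begin{corollary}\label{saddles}
Let $E\in C^3(\overline B)$ be a Morse function. Suppose that $f=J\nabla E$ satisfies Assumption A, and define $g$ by \eqref{cutoff}.
\begin{itemize}
\item[(a)] If $J$ has $k$ eigenvalues equal to $-1$ and $K=\emptyset$, almost every trajectory of FSD converges to a stationary point whose Morse index is congruent to $k$ modulo $2$.
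\item[(b)] If $J=I$ and $K$ consists of two local minima, almost every trajectory converges to a saddle point of odd index.
\item[(c)] If $n=2$, the limit is a $1$-saddle in case (b), and in case (a) with $k=1$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a) we have $\sigma=1$. In (b) we have $s=\sigma=-1$. Apply Theorem \ref{global}(c) and the formula $\ind(q)=(-1)^{k+l}$ for an $l$-saddle $q$. In the plane, the only odd index is $1$.
\end{proof}

\begin{remark}
In any dimension, the limit in (b) is a $1$-saddle if $E$ has no stationary point of odd index greater than $1$. If $n=2$ and $E$ is not a Morse function, but the points of $K$ are nondegenerate, Theorem \ref{global}(b) still applies in the cases of (c). Almost every trajectory then approaches the stationary points whose Hessian eigenvalues satisfy $\lambda_1\le0\le\lambda_2$.
\end{remark}

\subsection{Necessity of the second minimum}
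If $J=I$ and only one minimum is known, then $s=0$ and Theorem \ref{global} does not apply. In the plane this is a true obstruction, even if a saddle point is promised to exist. Let $j^rE(x)$ denote the list of all derivatives of $E$ at $x$ of orders $0,\dots,r$.

\begin{proposition}\label{nogo}
Let $n=2$ and $r\ge0$. Consider any dynamics $\dot x=\Psi(x,j^rE(x))$ with $\Psi$ locally Lipschitz. There is a smooth Morse function $E$ with a $1$-saddle, equal to $|x|^2/2$ near the origin and for $|x|\ge1$, such that the initial values in the unit disc whose trajectories do not converge to a $1$-saddle do not form a null set.
\end{proposition}

\begin{proof}
Let $E_0=|x|^2/2$. List the closed discs $D_1,D_2,\dots$ with rational centre and radius that lie in $U=\{0<|x|<1\}$. For each $i$, choose a smooth Morse function $E_i$ that has a $1$-saddle and equals $E_0$ outside a compact subset of the interior of $D_i$. It is obtained by gluing in a quadratic saddle with a cut-off and making a small generic perturbation inside $D_i$. All $1$-saddles of $E_i$ lie in the interior of $D_i$.

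Suppose that no $E_i$ has the stated property. Then, for each $i$ and almost every $x_0\in U$, the trajectory for $E_i$ meets $D_i$. Until it first does so, it coincides with the trajectory for $E_0$. Hence, for almost every $x_0\in U$, the trajectory for $E_0$ meets every $D_i$ and is dense in $U$. This is impossible in the plane.
\end{proof}

For $n\ge3$, the same argument shows that a dynamics which always succeeds with one known minimum must search exhaustively: almost all of its trajectories for $E_0$ are dense in the unit ball.

\section{Discretization of FSD}
The divergence in Lemma \ref{field}(a) is strictly positive, so it can absorb a discretization error. We consider the forward Euler scheme with a fixed step size,
\begin{equation}\label{euler}
x_{m+1}=\Phi(x_m),\qquad \Phi(x)=x+\eta V(x).
\end{equation}
Where $Dg$ is invertible, evaluating $\adj(Dg)g$ takes one matrix factorization. The scheme uses no corrector, line search or memory of $x_0$.

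\begin{theorem}\label{discrete}
Let $g$ be admissible with nondegenerate zeros, and let $s\ne0$. There are constants $\eta_0,r,c,C>0$ such that the following hold for every $0<\eta<\eta_0$.
\begin{itemize}
\item[(a)] The iterates \eqref{euler} stay in $\overline B$. For almost every $x_0\in B$ they converge linearly to a point of $Z^*$.
\item[(b)] The set of $x_0$ with $\dist(x_0,Z)\ge r$ and $\dist(x_m,Z^*)\ge r$ has measure at most $C(1+c\eta)^{-m}$.
\end{itemize}
\end{theorem}

\begin{remark}
The threshold $\eta_0$ depends on $g$ and $K$, but not on $x_0$. Near $q\in Z^*$, the step size $\eta=1/|\det Dg(x)|$ turns \eqref{euler} into Newton's method up to a term $O(|g|^n)$. The iteration can therefore be finished with quadratic convergence.
\end{remark}

\begin{proof}
By Lemma \ref{field}(c), we can choose $r>0$ such that the balls $B(p,2r)$, $p\in Z$, are disjoint, lie in $B$, and satisfy
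\[
|V(x)-c_p(x-p)|\le\tfrac12|c_p|\,|x-p|\qquad\text{for }x\in B(p,2r).
\]
Take $\eta$ so small that
\[
\eta\delta\le1,\qquad \eta\max|V|<\min\{r/2,\,R-R_1\},\qquad \eta\max\|DV\|\le\tfrac12 .
\]
By Lemma \ref{field}(b), $\Phi$ maps $\overline B$ into itself. It is bi-Lipschitz, and in particular injective. On $B(p,2r)$ we have
\begin{align*}
|\Phi(x)-p|&\le(1-\eta|c_p|/2)\,|x-p|&&\text{if }p\in Z^*,\\
|\Phi(x)-p|&\ge(1+\eta c_p/2)\,|x-p|&&\text{if }p\notin Z^*.
\end{align*}
An orbit that enters $B(p,r)$ with $p\in Z^*$ thus stays there and converges linearly to $p$. If $p\notin Z^*$, every orbit in $B(p,r)\setminus\{p\}$ leaves that ball. No orbit enters it from outside, because the steps are shorter than $r$.

Let $X_0=\{x\in\overline B:\dist(x,Z)\ge r\}$ and $\rho=|g|^{-n}$. The function $\rho$ is $C^1$ on the compact set $\{x\in\overline B:\dist(x,Z)\ge r/2\}$, which contains the segment from $x$ to $\Phi(x)$ for each $x\in X_0$. Uniformly on $X_0$,
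\[
\rho(\Phi(x))\det D\Phi(x)=\rho(x)+\eta\Div(\rho V)(x)+o(\eta)=\rho(x)+a\eta+o(\eta).
\]
With $c=a/(2\max_{X_0}\rho)$, the right-hand side is at least $(1+c\eta)\rho(x)$ for all small $\eta$.

Let $X_m$ be the set of $x_0$ for which $x_0,\dots,x_m\in X_0$, and let $\mu=\rho\,dx$. Since $\Phi$ is injective and $\Phi(X_m)\subset X_{m-1}$, a change of variables gives
\[
(1+c\eta)\,\mu(X_m)\le\mu(\Phi(X_m))\le\mu(X_{m-1}).
\]
Hence $|X_m|\le C(1+c\eta)^{-m}$ with $C=\mu(X_0)/\min_{X_0}\rho$. By the first part of the proof, the set in (b) is $X_m$, so (b) holds.

The set $X_\infty=\bigcap_mX_m$ is null. An initial value whose orbit does not converge to a point of $Z^*$ lies in $Z\cup\bigcup_{j\ge0}\Phi^{-j}(X_\infty)$. This set is null because $\Phi$ is bi-Lipschitz, which proves (a).
\end{proof}

\section{Constructing solution landscape by FSD}
In this section, $g$ is admissible with nondegenerate zeros, and $K=\emptyset$. Thus
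\[
F=-\Nf[g]+x/R^n,\qquad a=n/R^n,\qquad a|B|=\omega .
\]
Let $Z_\pm$ be the set of zeros of index $\pm1$. The points of $Z_+$ are the sinks of FSD, and those of $Z_-$ are its sources. For $p\in Z$, let $W_p$ be the open set of points in $B\setminus Z$ whose trajectories tend to $p$, as $t\to+\infty$ if $p\in Z_+$ and as $t\to-\infty$ if $p\in Z_-$.

The field $F_p=-\ind(p)F$ points away from $p$. It runs FSD forward from a source and backward from a sink. The next lemma shows that every zero emits the same flux in every direction, however ill-conditioned it is.

\begin{lemma}[polar coordinates]\label{polar}
For $p\in Z$ and $u\in S^{n-1}$, there is a unique maximal solution $\gamma_{p,u}:(0,T_{p,u})\to B\setminus Z$ of $dx/d\tau=F_p(x)$ such that $x\to p$ and $g(x)/|g(x)|\to u$ as $\tau\downarrow0$. The map $(u,\tau)\mapsto\gamma_{p,u}(\tau)$ is a $C^1$ diffeomorphism from $\{0<\tau<T_{p,u}\}$ onto $W_p$, under which
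\begin{equation}\label{jac}
dx=e^{-\ind(p)\,a\tau}\,du\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Near $p$, use $g(x)=rv$ as coordinates, with $0\le r\le\varepsilon$ and $v\in S^{n-1}$. Put
\[
j=|\det Dg(x)|,\qquad w=-\ind(p)R^{-n}Dg(x)\,x,\qquad d=j+r^{n-1}\,v\cdot w .
\]
These are $C^1$ functions of $(r,v)$, and $d>0$ if $\varepsilon$ is small. By \eqref{piola}, a solution satisfies $\frac{d}{d\tau}g=jr^{1-n}v+w$. In particular $dr/d\tau=r^{1-n}d>0$, and we may use $r$ as the independent variable:
\[
\frac{dv}{dr}=\frac{r^{n-2}\,\big(w-(v\cdot w)v\big)}{d},\qquad \frac{d\tau}{dr}=\frac{r^{n-1}}{d}.
\]
Since $n\ge2$, the right-hand sides are $C^1$ on $[0,\varepsilon]\times S^{n-1}$. There is thus a unique solution $v(r;u),\tau(r;u)$ with $v(0;u)=u$ and $\tau(0;u)=0$. The map $u\mapsto v(r;u)$ is a $C^1$ diffeomorphism of the sphere, and its Jacobian $\mathcal J(r,u)$ tends to $1$ as $r\to0$.

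We continue these solutions by the flow of $F_p$. Every trajectory in $W_p$ crosses the surface $r=\varepsilon$ exactly once, and transversally. This gives the stated diffeomorphism.

By Liouville's formula, its Jacobian has the form $m(u)e^{-\ind(p)a\tau}$. Near $p$ we have $dx=r^{n-1}j^{-1}\,dr\,dv$. At $\tau=\tau(r;u)$ the Jacobian therefore equals
\[
\frac{r^{n-1}}{j}\,\frac{dr}{d\tau}\,\mathcal J(r,u)=\frac dj\,\mathcal J(r,u),
\]
which tends to $1$ as $r\to0$. Hence $m\equiv1$.
\end{proof}

If $T_{p,u}<\infty$, then $\gamma_{p,u}$ leaves every compact subset of $\overline B\setminus Z$. It therefore ends at a zero, necessarily one of index $-\ind(p)$. Conversely, if $\gamma_{p,u}$ tends to a zero, then $T_{p,u}<\infty$ by the lemma applied at that zero. We can now state the algorithm. One pass through its loop is called a \emph{search}.

\begin{algorithm}[H]
\caption{FSD framework for constructing the solution landscape}\label{alg}
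\begin{algorithmic}
\Require An initial value $x_0\in B$.
\Ensure A growing graph $(\mathcal V,\mathcal E)$ of zeros and connecting trajectories.
\State Follow \eqref{FSD} from $x_0$ to a zero $p$. Set $\mathcal V\leftarrow\{p\}$ and $\mathcal E\leftarrow\emptyset$.
\Loop
\State Draw $u$ uniformly from $S^{n-1}$.
\State If $p\in Z_-$, set $\zeta\leftarrow\infty$. If $p\in Z_+$, draw $\zeta$ from the exponential law of rate $a$.
\State Follow $\gamma_{p,u}$ until it reaches a zero $q$ or the flux time reaches $\zeta$.
\State If it has reached $q$, add $q$ to $\mathcal V$ and $\{p,q\}$ to $\mathcal E$, and set $p\leftarrow q$. Otherwise keep $p$.
\EndLoop
\end{algorithmic}
\end{algorithm}

All random choices are independent, and the first line succeeds for almost every $x_0$ by Theorem \ref{global}. Let $P(p,q)$ be the probability that a search from $p$ ends at $q$. Put
\[
N=|Z|,\qquad h(q)=\frac{|W_q|}{|B|}\quad(q\in Z_+),\qquad h_{\min}=\min_{q\in Z_+}h(q)>0 .
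\]

\begin{theorem}[completeness and uniformity]\label{complete}
Let $g$ be admissible with nondegenerate zeros.
\begin{itemize}
\item[(a)] Every search ends almost surely. A search from $Z_-$ ends in $Z_+$. A search from $q\in Z_+$ ends in $Z_-$, except with probability $P(q,q)=h(q)$. These failure probabilities sum to $1$.
\item[(b)] $P(p,q)=P(q,p)$ for all $p,q\in Z$.
\item[(c)] With probability one, Algorithm \ref{alg} finds every zero and visits each with limiting frequency $1/N$. The expected number of searches needed to find all zeros is at most $N^2(1+\ln N)/h_{\min}$.
\item[(d)] Let $\emptyset\ne Y\subset Z$ and $A\subset Z\setminus Y$. Start from a uniformly chosen point of $Y$, and let $\nu$ be the number of visits to $A$ before the first return to $Y$. Then $|Y|\,\mathbb E\nu=|A|$.
\item[(e)] The mean arc lengths of the searches from the $N$ zeros sum to at most $2\Lambda+2R/(n+1)$.
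\end{itemize}
\end{theorem}

\begin{remark}
By (a), the probability that a search fails, averaged over the $N$ starting points, is exactly $1/N$. Part (d) is a form of Kac's return time formula. If $Y$ is the set found so far and $A$ is the set of undiscovered $k$-saddles, then $|Y|\nu$ is an unbiased estimate of $|A|$. It gives a statistical test of completeness, though not a deterministic certificate. The edges of the graph are trajectories of FSD, which need not be gradient lines.
\end{remark}

\begin{proof}
(a) Let $p\in Z_-$. By Theorem \ref{global}(c), almost every point of $W_p$ flows to a sink. By \eqref{jac}, the curve $\gamma_{p,u}$ therefore ends at a sink for almost every $u$. A search from $q\in Z_+$ ends because $\zeta<\infty$ almost surely. It fails when $\zeta<T_{q,u}$, so \eqref{jac} gives
\[
P(q,q)=\frac1\omega\int_{S^{n-1}}\int_0^{T_{q,u}}a\,e^{-a\tau}\,d\tau\,du=\frac{a|W_q|}{\omega}=h(q).
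\]
The basins $W_q$ are disjoint and cover $B$ up to a null set, so $\sum_qh(q)=1$.

(b) It suffices to consider $p\in Z_-$ and $q\in Z_+$. For $x\in W_p\cap W_q$, let $\tau_p(x)$ be the flux time from $p$ to $x$, and $\tau_q(x)$ the flux time from $x$ to $q$. The sum $T=\tau_p+\tau_q$ is constant along each trajectory. We compute
\[
\mathcal I=\int_{W_p\cap W_q}\frac{e^{-a\tau_p(x)}}{T(x)}\,dx
\]
in two ways. In the coordinates at $p$, we have $dx=e^{a\tau_p}du\,d\tau_p$. Each trajectory from $p$ to $q$ contributes $1$, so $\mathcal I=\omega P(p,q)$. In the coordinates at $q$, we have $dx=e^{-a\tau_q}du\,d\tau_q$. Each trajectory now contributes $e^{-aT}$, which is the probability that $\zeta>T$. Hence $\mathcal I=\omega P(q,p)$.

(c) We may assume $N>1$. We claim that every nonempty proper subset $S\subset Z$ satisfies
\begin{equation}\label{cut}
\kappa(S):=\sum_{p\in S,\ q\notin S}P(p,q)\ \ge\ h_{\min}.
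\end{equation}
If $S$ contains no sink, then it contains a source, every search from that source leaves $S$, and $\kappa(S)\ge1$. By (b), the same holds if $Z\setminus S$ contains no sink. In the remaining case,
\[
h(S):=\sum_{q\in S\cap Z_+}h(q)\in[h_{\min},\,1-h_{\min}].
\]
Let $\kappa_\pm$ be the part of the sum \eqref{cut} with $p\in S\cap Z_\pm$, and let $e$ be the sum of $P(p,q)$ over $p\in S\cap Z_-$ and $q\in S\cap Z_+$. The rows of $P$ sum to $1$, so (a) and (b) give
\[
|S\cap Z_-|=e+\kappa_-,\qquad |S\cap Z_+|=e+\kappa_++h(S).
\]
Thus $\kappa_+-\kappa_-+h(S)$ is an integer. It follows that $\kappa(S)\ge|\kappa_+-\kappa_-|\ge h_{\min}$, which proves \eqref{cut}.

In particular $P$ is irreducible, and the first assertion of (c) follows. For the second, send a unit current from $p$ to $q$ through the network with conductances $P$. Order the potentials as $\phi_1\ge\dots\ge\phi_N$. The largest is attained at $p$ and the smallest at $q$. If $\phi_i>\phi_{i+1}$, the current leaving the set $S$ of the first $i$ vertices equals $1$, and it is at least $(\phi_i-\phi_{i+1})\kappa(S)$. Summing over $i$, the effective resistance $\phi_1-\phi_N$ is at most $(N-1)/h_{\min}$. All expected hitting times are therefore at most $N^2/h_{\min}$, and Matthews' bound applies.

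(d) Fix $z\notin Y$. By (b), a path and its reversal have the same probability. Hence the sum over $p\in Y$ of the probability of being at $z$ after $m$ searches from $p$, without having returned to $Y$, equals the probability that the chain started at $z$ first reaches $Y$ after $m$ searches. By irreducibility, the sum of these probabilities over $m\ge1$ is $1$. Summing over $z\in A$ gives $|Y|\,\mathbb E\nu=|A|$.

(e) By \eqref{jac}, the mean length of a search from $p\in Z_-$ is $\omega^{-1}\int_{W_p}|F|e^{-a\tau_p}dx$. A search from $q\in Z_+$ survives to flux time $\tau$ with probability $e^{-a\tau}$, so its mean length is $\omega^{-1}\int_{W_q}|F|\,dx$. The sets $W_p$ with $p\in Z_-$ are disjoint, as are the sets $W_q$ with $q\in Z_+$. The claim follows from \eqref{length}.
\end{proof}

For the landscape, Assumption A can be dropped altogether.

\begin{corollary}\label{any}
Let $f\in C^2(\overline B;\R^n)$ have only nondegenerate zeros. For almost every $b\in\R^n$, the map
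\[
g=(1-\chi)f+\chi x+\chi(1-\chi)b
\]
is admissible with nondegenerate zeros. For such $b$ and almost every $x_0\in B$, Algorithm \ref{alg} finds all zeros of $f$ in $\{|x|\le R_0\}$ with probability one, after a number of searches with finite mean. In particular, if $f=\nabla E$, it finds every $k$-saddle of $E$ in this ball, for every $k$.
\end{corollary}

\begin{proof}
Where $\chi=1$ we have $g=x\ne0$. Where $\chi=0$ we have $\nabla\chi=0$, so $g=f$ and $Dg=Df$. On the open set $\{0<\chi<1\}$, write
\[
g=\chi(1-\chi)(b-\Theta),\qquad \Theta=-\frac{(1-\chi)f+\chi x}{\chi(1-\chi)} .
\]
The zeros of $g$ in this set are nondegenerate whenever $b$ is a regular value of $\Theta$. By Sard's theorem this holds for almost every $b$. Now apply Theorem \ref{complete}.
\end{proof}

Any additional zeros of $g$ lie in the shell $|x|>R_0$ and serve only as intermediate stops. Under Assumption A we take $b=0$, and there are none. Corollary \ref{any} covers every $C^3$ Morse function with finitely many stationary points, and it needs neither transversality nor compact sublevel sets. It also covers non-gradient fields, whose equilibria need not be connected by their own flow.

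\section{Examples}
The following two examples can be worked out by hand. We report no numerical experiments.

\subsection{A two-dimensional example}
Consider the test energy of \cite[Section 6.1]{iHiSD} with parameter $c=1$,
\[
E(x,y)=x^4-2x^2+y^4+y^2-\tfrac32x^2y^2+x^2y-y^3 .
\]
In the experiments of \cite{iHiSD}, GAD started near a minimum does not reach the saddle point, while iHiSD reaches it for the tested values of its crossover parameter.

On the line $x=0$, the equation $E_y=y(4y^2-3y+2)=0$ gives only the origin, where the Hessian is $\operatorname{diag}(-4,2)$. For $x\ne0$, the equation $E_x=0$ gives $x^2=1-\frac12y+\frac34y^2$. Then $E_y=0$ becomes $(y+1)(7y^2-10y+4)=0$. The other stationary points are therefore $(\pm\frac32,-1)$. There $E_{xx}=18$, $E_{xy}=\pm12$ and $E_{yy}=\frac{53}4$, so both are nondegenerate minima. With $r^2=x^2+y^2$,
\[
xE_x+yE_y\ge\tfrac12r^4-3r^3-4r^2>0\qquad\text{for }r\ge8 .
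\]
Assumption A thus holds with $J=I$, $R_0=8$ and any $R>8$. Let $K$ consist of the two minima. By Corollary \ref{saddles} and Theorem \ref{discrete}, both FSD and its Euler scheme with a small fixed step converge to the saddle point from almost every initial value in $B$.

\subsection{The role of the added term}
Suppose that $E(x,y)=x+x^2y+\frac13y^3$ near the origin. Then $\adj(H)\nabla E=(2y,-2x)+O(r^3)$. The global Newton flow preserves the direction of $\nabla E$, and hence the ratio
\[
\frac{E_y}{E_x}=\frac{x^2+y^2}{1+2xy},
\]
which has a nondegenerate minimum at the origin. A punctured neighbourhood of the origin is therefore filled with closed orbits, and the Newton flow fails on an open set. For \eqref{intro}, the linearization at the origin has eigenvalues $R^{-2}\pm2\mathrm i$, so the centre becomes a repelling focus. Theorem \ref{global} shows that the same term removes every trapped set of positive measure, whatever its form.

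\section{Concluding remarks}
Adding a uniform source to the Newton flux gives a walker-type dynamics that converges from almost every initial value, in both continuous and discrete time. The failures of the dimer method and GAD found in \cite{LO} are therefore not shared by all walker-type methods. The same vector field connects the entire solution landscape, and the search that it defines samples the stationary points uniformly.

Two questions remain open. For $n\ge3$ and $0<k<n$, we do not know whether a single autonomous local dynamics can select the exact index $k$, and not only its parity, from almost every initial value. In addition, $h_{\min}$ can be exponentially small in $n$. This is to be expected in the worst case, since stationary points can be hidden in any small ball. The proof of Theorem \ref{complete}(c) needs only a lower bound on the cuts \eqref{cut}, which may be much larger than $h_{\min}$. Estimating these cuts for the energies that arise in applications would show when the search is also efficient.

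\end{document}
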